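\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{xrem}{Remark}
\newtheorem*{ntt}{Notation}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Subbases via size biasing]{Subbases with prescribed representation function via size biasing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
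T\'afula's subbasis principle produces, inside a set $B$ obeying a Hua-type bound and a weighted asymptotic formula, a subset whose $h$-fold representation function has a prescribed regularly varying growth. We give a short proof of the full principle whose only tools are the inequalities of H\"older and Harris and the Borel--Cantelli lemma. One size-biasing identity controls both tails at every growth rate, so polynomial concentration inequalities are not needed, and neither is the Carleson--Hunt theorem.

We then recover the applications to $k$-th powers and to $k$-th powers of primes, with the original number of variables and the original constants, from a single circle method computation.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
For a set $A\subseteq\N=\{1,2,\dots\}$ and an integer $h\geq1$, put
\[ r_{A,h}(n):=\#\{(x_1,\dots,x_h)\in A^h \mid x_1+\dots+x_h=n\}. \]
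By choosing $A$ at random, Erd\H{o}s \cite{Er} (for $h=2$) and Erd\H{o}s and Tetali \cite{ET} (for $h\geq3$) achieved $r_{A,h}(n)\asymp\log n$. T\'afula \cite{T0} showed that much more general rates of growth can be prescribed, within the class of \emph{regularly varying} functions. These are the positive measurable $F$ such that $F(tx)/F(x)\to t^\kappa$ as $x\to\infty$, for some $\kappa\in\R$ and all $t>0$. The number $\kappa$ is the \emph{index} of $F$, and $F(x)=x^{\kappa+o(1)}$. Functions of index $0$ are called \emph{slowly varying} (see \cite{BGT}).

In \cite{T}, T\'afula found a general principle (Theorem \ref{gen} below) for constructing such an $A$ inside a given set $B$, and applied it to the set $\N^k$ of $k$-th powers and the set $\P^k$ of $k$-th powers of primes. Our purpose is to give a simpler proof of the principle and of these applications. Theorems \ref{war}--\ref{gen} are all his, and they keep the numbers they have in \cite{T}.

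\subsection{Waring subbases}
Sets $A\subseteq\N^k$ with $r_{A,h}(n)\asymp\log n$ were first constructed by Vu \cite{Vu2}. The number of summands was lowered by Wooley \cite{W03} and by Pliego \cite{Pl}, who also obtained asymptotic formulas at certain rates $n^{o(1)}$. The next theorem needs more summands, but covers all rates up to that of $\N^k$ itself. Let $\gamma(q,a)$ be the mean of $e(ar^k/q)$ over the residues $r$ modulo $q$, and set
\begin{equation}\label{ss}
 \Sg_{k,h}(n):=\sum_{q\geq1}\sum_{\substack{a=1\\(a,q)=1}}^q\gamma(q,a)^h\,e(-an/q).
\end{equation}
Put $H_0(k):=2^{k-1}$ for $k\leq4$, and $H_0(k):=\frac12k(k-1)+\lfloor\sqrt{2k+2}\rfloor$ for $k\geq5$.

\begin{thm}\label{war}
Fix $k\geq2$, $h>2H_0(k)$ and a regularly varying $F$. If
\[ \frac{F(x)}{\log x}\to\infty\qquad\text{and}\qquad F(x)\leq(1+o(1))\frac{\Gamma(1+1/k)^h}{\Gamma(h/k)}\,x^{h/k-1}, \]
then some $A\subseteq\N^k$ has $r_{A,h}(n)\sim\Sg_{k,h}(n)F(n)$. Under the weaker assumption $\log x\ll F(x)\ll x^{h/k-1}$, some $A\subseteq\N^k$ has $r_{A,h}(n)\asymp F(n)$.
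\end{thm}

\subsection{Waring--Goldbach subbases}
Let $\gamma^*(q,a)$ be the mean of $e(ar^k/q)$ over the reduced residues $r$ modulo $q$, and let $\Sg^*_{k,h}(n)$ be the series \eqref{ss} formed with $\gamma^*$. The local conditions involve the modulus
\[ K(k):=\gcd(2,k)\prod_{(p-1)\mid k}p^{\,1+\operatorname{ord}_pk}. \]
The first of the two results for primes is the analogue of a weighted formula of Wooley \cite{W04}.

\begin{thm}\label{wgw}
Fix $k\geq1$, $h>2H_0(k)$ and
\begin{equation}\label{om0}
 \omega>\omega_0:=\frac1h-\frac{h-2H_0(k)}{2h(h-1)H_0(k)}=\frac1{h-1}\Big(1-\frac1{2H_0(k)}\Big).
\end{equation}
For each $R>0$,
\[ \sum_{\substack{x_1,\dots,x_h\in\P^k\\x_1+\dots+x_h=n}}\prod_{i=1}^hx_i^{\omega-1/k}\log x_i
 =\bigg(\Sg^*_{k,h}(n)\frac{\Gamma(\omega)^h}{\Gamma(h\omega)}+O\big((\log n)^{-R}\big)\bigg)n^{h\omega-1}. \]
\end{thm}

\begin{thm}\label{wg}
Fix $k\geq1$, $h>2H_0(k)$ and a regularly varying $F$, and let $n$ run through the class $h$ modulo $K(k)$. If
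\[ \frac{F(x)}{\log x}\to\infty\qquad\text{and}\qquad F(x)\leq(1+o(1))\frac{\Gamma(1/k)^h}{\Gamma(h/k)}\frac{x^{h/k-1}}{(\log x)^h}, \]
then some $A\subseteq\P^k$ has $r_{A,h}(n)\sim\Sg^*_{k,h}(n)F(n)$. Under the weaker assumption $\log x\ll F(x)\ll x^{h/k-1}/(\log x)^h$, some $A\subseteq\P^k$ has $r_{A,h}(n)\asymp F(n)$.
\end{thm}

\subsection{General subbases}
Consider a set $B\subseteq\N$ with counting function $B(x):=|B\cap[1,x]|$. The standing hypotheses are that, for some $\beta>0$, some slowly varying $\vartheta$ and some integer $H_0\geq1$,
\begin{equation}\label{hyp}
 B(x)\asymp x^\beta\vartheta(x),\qquad \sum_{n\leq x}r_{B,H_0}(n)^2\ll B(x)^{2H_0}x^{-1+o(1)}.
\end{equation}
The main theorem of \cite{T} reads as follows.

\begin{thm}\label{gen}
Assume \eqref{hyp} and $h>2H_0$. Given a regularly varying $F$ with $F(x)\leq(1+o(1))x^{h\beta-1}\vartheta(x)^h$, put
\[ f(x):=(xF(x))^{1/h},\qquad w(x):=\frac{f(x)}{x^\beta\vartheta(x)}\one_B(x). \]
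Assume further that, as $n\to\infty$ in a set $\mathscr S\subseteq\N$,
\begin{equation}\label{mainest}
 \sum_{x_1+\dots+x_h=n}w(x_1)\cdots w(x_h)\sim\Sg(n)F(n),\qquad\text{where }\Sg(n)\asymp1.
\end{equation}
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=*]
 \item When $F(x)/\log x\to\infty$, some $A\subseteq B$ has $r_{A,h}(n)\sim\Sg(n)F(n)$ along $\mathscr S$.
 \item When $F(x)\gg\log x$, some $A\subseteq B$ has $r_{A,h}(n)\asymp F(n)$ along $\mathscr S$.
\end{enumerate}
\end{thm}

As in \cite{T}, we keep each $x\in B$ independently, with probability essentially proportional to $w(x)$. What changes is the analysis. In \cite{T}, equations with fewer than $h$ variables are handled by smoothing $f$ and applying the Carleson--Hunt theorem. Concentration is then proved twice. For positive index it comes from the Kim--Vu inequality \cite{KV}. For index zero the solutions are divided into three classes, one treated by an inequality of Vu \cite{Vu1} and two by maximal disjoint families. The subsequent work that we know of either quotes Theorem \ref{gen} \cite{TPS} or uses Vu's probabilistic method \cite{Bh}.

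Here the first step is H\"older's inequality on dyadic boxes (Section \ref{s2}). The weights are nonnegative, so they can be removed before any exponential sum appears. The second step (Section \ref{s3}) rests on the following observation. To condition on one representation being present is to add at most $h$ elements to the set, and the effect of this on $r_{A,\ell}$ is controlled by $r_{A,1},\dots,r_{A,\ell-1}$. This gives a one-step recursion for each tail of $r_{A,\ell}(n)$. It applies to the whole representation function, with repeated and small summands included, whatever the index of $F$.

Section \ref{s4} deduces Theorems \ref{war}--\ref{wg} from standard estimates for unweighted exponential sums. The box estimate removes the summands below $n/(\log n)^C$, after which the weights cost only powers of $\log n$ and the usual circle method applies. The auxiliary Corollaries 1.5 and 1.6 of \cite{T}, and the power saving in the weighted Waring formula there, are not needed, and we do not reprove them.

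\begin{xrem}
The ingredients have the following sources. Concentration by size biasing is due to Ghosh and Goldstein \cite{GG}. Lemma \ref{tails} adapts the recursion of Arratia and Baxendale \cite{AB}, which Cook, Goldstein and Johnson \cite{CGJ} extended to couplings that are bounded only on a good event. Harris's inequality plays a similar role in proofs of Janson's inequality \cite{BS,Ja}, and upper tail bounds under degree restrictions appear in \cite{JR,Wa}. Bounding $r_{A,\ell}$ for $\ell<h$ first is the strategy of Erd\H{o}s and Tetali \cite{ET}. Box counts occur in \cite{Vu2,Tbox}, and H\"older's inequality is combined with mean values for the same purpose in \cite{W03,W04,T}. For pure power weights, Carleson--Hunt is already avoided in \cite{TPS}.
\end{xrem}

\begin{ntt}
We write $e(\alpha)=e^{2\pi i\alpha}$, and $\|\cdot\|_s$ for the norm of $L^s[0,1]$. The $h$-fold additive convolution of a sequence or function $w$ is $w^{*h}$. Implied constants may depend on all fixed data. In \cite{T} the sets may contain $0$. This makes no difference, because deleting $0$ from $B$ preserves \eqref{hyp}, and the weights are defined only at positive integers.
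\end{ntt}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Weighted counts with fewer variables}\label{s2}
Let $B,h,F,w$ be as in Theorem \ref{gen}, with $F(x)\gg\log x$. The index $\kappa$ of $F$ is then nonnegative. Put
\begin{equation}\label{sigeta}
 \sigma:=\Big(1-\frac1h\Big)\kappa,\qquad \eta:=\frac1{2h^2}.
\end{equation}
This section proves the following estimate.

\begin{prop}\label{few}
For $1\leq\ell<h$ and $c_1,\dots,c_\ell\in\{1,\dots,h\}$,
\[ \sum_{c_1x_1+\dots+c_\ell x_\ell=n}w(x_1)\cdots w(x_\ell)\ll n^{\sigma-2\eta}. \]
\end{prop}

\subsection{Solutions in a box}
For $X\geq1$, define
\[ g_X(\alpha):=\sum_{x\in B,\ x\leq X}e(\alpha x),\qquad
 \Lambda(X):=X^{-\beta}\max\big\{B(X),\,X^{1/(2H_0)}\|g_X\|_{2H_0}\big\}. \]

\begin{lem}\label{box}
Let $c_1,\dots,c_\ell\in\N$, and let $\theta_1,\dots,\theta_\ell\in(0,\frac1{2H_0}]$ have sum at most $1$. The equation $c_1x_1+\dots+c_\ell x_\ell=n$ has at most $\prod_iX_i^{\beta-\theta_i}\Lambda(X_i)$ solutions with $x_i\in B\cap[1,X_i]$.
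\end{lem}
\begin{proof}
The number of solutions is $\int_0^1e(-n\alpha)\prod_ig_{X_i}(c_i\alpha)\dd\alpha$, which is at most $\prod_i\|g_{X_i}\|_{1/\theta_i}$ by H\"older's inequality and periodicity. For $0<\theta\leq1/(2H_0)$, the bound $|g_X|\leq B(X)$ gives
\[ \|g_X\|_{1/\theta}\leq B(X)^{1-2H_0\theta}\,\|g_X\|_{2H_0}^{2H_0\theta}\leq X^{\beta-\theta}\Lambda(X). \qedhere \]
\end{proof}

\subsection{Proof of Proposition \ref{few}}
Fix a small $\eps>0$. By orthogonality $\|g_X\|_{2H_0}^{2H_0}\leq\sum_{m\leq H_0X}r_{B,H_0}(m)^2$, so \eqref{hyp} gives $\Lambda(X)\ll X^\eps$. We also have $w(x)\ll x^{(1+\kappa)/h-\beta+\eps}$.

Sort the solutions into $O((\log2n)^\ell)$ boxes $X_i/2<x_i\leq X_i$, where the $X_i$ are powers of $2$. If a box contains a solution, then $n/h^2\leq\max_iX_i\leq2n$. By Lemma \ref{box} with every $\theta_i=1/(h-1)$, it contributes
\[ \ll\prod_{i=1}^\ell X_i^{\frac\kappa h-\frac1{h(h-1)}+2\eps}\ll n^{\sigma-\frac1{h(h-1)}+2\eps}. \]
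Since $\frac1{h(h-1)}>2\eta$, summing over the boxes proves the proposition.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{General subbases: Theorem \ref{gen}}\label{s3}
By a \emph{random set} we mean a random $\A\subseteq\N$ for which the events $\{x\in\A\}$ are independent. All the probability we need is contained in the next statement.

\begin{prop}\label{conc}
Let $h\geq2$, $\sigma\geq0$, $\eta>0$ and $0<\eps<1$. Let $\A$ be a random set with
\begin{equation}\label{low}
 \E(r_{\A,\ell}(n))\leq n^{\sigma-\eta}\qquad(n\geq1,\ 1\leq\ell<h),
\end{equation}
and put $\mu(n):=\E(r_{\A,h}(n))$. With probability at least $1-\eps$, all large $n$ satisfy
\[ |r_{\A,h}(n)-\mu(n)|\leq\eps\mu(n)+Cn^\sigma\log n, \]
where $C=C(h,\eta,\eps)$ does not depend on the law of $\A$.
\end{prop}

\subsection{Concentration by size biasing}
We regard events as measurable families of subsets of $\N$, and call an event \emph{decreasing} if it is closed under taking subsets. Harris's inequality \cite{Harris} says that $\Pr(\Ec\cap\Gc)\geq\Pr(\Ec)\Pr(\Gc)$ whenever $\Ec$ and $\Gc$ are decreasing.

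\begin{lem}\label{tails}
Let $E_1,\dots,E_N$ be finite subsets of $\N$, not necessarily distinct. Put $Y(A):=\#\{j\mid E_j\subseteq A\}$ and $\mu:=\E(Y(\A))$. Suppose that $D>0$ and that $\Gc$ is a decreasing event with
\[ Y(A\cup E_j)\leq Y(A)+D\qquad(A\in\Gc,\ 1\leq j\leq N). \]
Then, for $t>0$ and $m\in\N$,
\[ \Pr(\Gc,\,Y\geq t+mD)\leq\Big(\frac\mu t\Big)^m,\qquad
 \Pr(Y\leq t-mD)\leq\Big(\frac t{\mu\Pr(\Gc)}\Big)^m, \]
the latter provided that $\mu\Pr(\Gc)>0$.
\end{lem}
\begin{proof}
Conditioned on containing $E_j$, the set $\A$ is distributed as $\A\cup E_j$. Hence, for any event $\Ec$,
\begin{equation}\label{bias}
 \E(Y\one_\Ec)=\sum_j\Pr(E_j\subseteq\A)\Pr(\A\cup E_j\in\Ec),\qquad\text{where }\sum_j\Pr(E_j\subseteq\A)=\mu.
\end{equation}

For $y\geq t$, take $\Ec=\Gc\cap\{Y\geq y+D\}$. If $A\cup E_j\in\Ec$, then $A\in\Gc$, and therefore $Y(A)\geq y$. So \eqref{bias} gives
\[ t\Pr(\Gc,\,Y\geq y+D)\leq\mu\Pr(\Gc,\,Y\geq y). \]
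For $y\leq t$, take $\Ec=\{Y\leq y\}$. If $A\in\Gc$ and $Y(A)\leq y-D$, then $A\cup E_j\in\Ec$. So \eqref{bias} and Harris's inequality give
\[ t\Pr(Y\leq y)\geq\mu\Pr(\Gc,\,Y\leq y-D)\geq\mu\Pr(\Gc)\Pr(Y\leq y-D). \]
Iterate each inequality $m$ times, starting from $y=t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{conc}]
Choose $m\in\N$ with $\sum_{n\geq2}n^{-\eta m}\leq\eps/(2h)$, and put $W:=(h+1)^h$ and $Z:=1+mW$. For $1\leq\ell\leq h$, define the decreasing event
\[ \Gc_\ell:=\{A\mid r_{A,i}(n)\leq Z^in^\sigma\text{ for all }n\geq1\text{ and }1\leq i<\ell\}. \]
Note that $\Pr(\Gc_1)=1$. Take one set $E_j=\{x_1,\dots,x_\ell\}$ for each solution of $x_1+\dots+x_\ell=n$ in $\N$. We claim that Lemma \ref{tails} applies with
\[ Y(A)=r_{A,\ell}(n),\qquad\Gc=\Gc_\ell,\qquad D=WZ^{\ell-1}n^\sigma. \]
Indeed, a representation created by adding $E_j$ to $A\in\Gc_\ell$ has some entries in $E_j\setminus A$. Their positions and values can be chosen in at most $W$ ways. The other $i<\ell$ entries lie in $A$ and have a prescribed sum, less than $n$. They can therefore be chosen in at most $Z^in^\sigma$ ways, which is also true when $i=0$.

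For $\ell<h$, take $t=n^\sigma$. Then $t+mD\leq Z^\ell n^\sigma$, so the upper tail bound and \eqref{low} give
\[ \Pr\big(\Gc_\ell,\ r_{\A,\ell}(n)>Z^\ell n^\sigma\big)\leq n^{-\eta m}. \]
This event is empty for $n=1$. Summing over $n\geq2$ yields $\Pr(\Gc_\ell\setminus\Gc_{\ell+1})\leq\eps/(2h)$, and so $\Pr(\Gc_h)\geq1-\eps/2$.

For $\ell=h$ and $n\geq2$, use the two tail bounds with $t=(1\pm\eps)\mu(n)$ and with $m_n:=\lceil4\eps^{-1}\log n\rceil$ in place of $m$. Both ratios in Lemma \ref{tails} are at most $1-\eps/2$, so
\[ \Pr\big(\Gc_h,\ |r_{\A,h}(n)-\mu(n)|\geq\eps\mu(n)+m_nD\big)\leq2(1-\eps/2)^{m_n}\leq2n^{-2}. \]
(If $\mu(n)=0$, this is trivial.) The Borel--Cantelli lemma now gives the proposition, with $C=5\eps^{-1}WZ^{h-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{gen}}
Let $\sigma,\eta$ be as in \eqref{sigeta}. Fix $c\geq1$ with $\limsup_{x\to\infty}cw(x)\leq1$. The upper bound assumed on $F$ shows that $c=1$ is always allowed. Let $\A\subseteq B$ be the random set with
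\[ \Pr(x\in\A)=p(x):=\min\{cw(x),1\}\,\one_{x>x_0}, \]
where $x_0$ is chosen below.

A tuple taking the distinct values $y_1,\dots,y_j$ has all its entries in $\A$ with probability $p(y_1)\cdots p(y_j)\leq c^jw(y_1)\cdots w(y_j)$. Group the representations of $n$ according to which entries coincide, and apply Proposition \ref{few} to each group with $j<h$. This gives
\[ \E(r_{\A,\ell}(n))\ll n^{\sigma-2\eta}\quad(\ell<h),\qquad \mu(n)=p^{*h}(n)+O(n^\sigma), \]
with constants independent of $x_0$. Since $r_{\A,\ell}(n)=0$ for $n\leq x_0$, we can fix $x_0$ so large that \eqref{low} holds.

For any $0<\delta<1$, we have $p\leq cw$ everywhere and $p\geq(1-\delta)cw$ beyond some point $X$. By Proposition \ref{few} with $\ell=h-1$, the tuples having an entry at most $X$ contribute $O_X(n^\sigma)$ to $w^{*h}(n)$. As $n^\sigma=o(F(n))$ and $\delta$ is arbitrary, \eqref{mainest} yields
\[ \mu(n)\sim c^h\Sg(n)F(n)\qquad(n\in\mathscr S). \]

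(i) Take $c=1$. We have $n^\sigma\log n=o(F(n))$, by assumption if $\kappa=0$, and because $\sigma<\kappa$ otherwise. Letting $\eps\to0$ in Proposition \ref{conc} shows that almost surely $r_{\A,h}(n)\sim\mu(n)\sim\Sg(n)F(n)$ along $\mathscr S$.

(ii) By (i) we may assume $\kappa=0$, so that $\sigma=0$. The sum in \eqref{hyp} is eventually at least $1$, which forces $\beta\geq1/(2H_0)>1/h$. Hence $w(x)\to0$, and every $c\geq1$ is allowed. The constant $C=C(h,\eta,\frac12)$ is independent of $c$, so we may take $c$ so large that $\mu(n)\geq4C\log n$ for large $n\in\mathscr S$. With probability at least $\frac12$, all large $n\in\mathscr S$ then satisfy $|r_{\A,h}(n)-\mu(n)|\leq\frac34\mu(n)$, and thus $r_{\A,h}(n)\asymp F(n)$.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Waring and Waring--Goldbach subbases: Theorems \ref{war}--\ref{wg}}\label{s4}
From now on $\beta=1/k$, $H_0=H_0(k)$ and $h>2H_0$. We treat two cases together.
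\begin{itemize}[leftmargin=*]
 \item For $B=\N^k$ with $k\geq2$, put $\nu(x):=kx^{1-1/k}\one_B(x)$, $\Sg:=\Sg_{k,h}$ and $\mathscr S:=\N$.
 \item For $B=\P^k$, put $\nu(x):=x^{1-1/k}(\log x)\one_B(x)$ and $\Sg:=\Sg^*_{k,h}$. Let $\mathscr S$ be the class $h$ modulo $K(k)$, and write $\gamma$ for $\gamma^*$.
\end{itemize}
The three theorems follow from one asymptotic formula. Recall $\omega_0$ from \eqref{om0}.

\begin{thm}\label{asym}
Fix $\omega_0<\tau\leq1$ and $U,R>0$. Uniformly for continuously differentiable $u\colon(0,1]\to[0,\infty)$ with
\begin{equation}\label{ucond}
 u(t)+t|u'(t)|\leq Ut^{\tau-1},
\end{equation}
extended by zero to $\R$, we have
\begin{equation}\label{uasym}
 n^{1-h}\sum_{x_1+\dots+x_h=n}\ \prod_{i=1}^h\nu(x_i)\,u(x_i/n)=\Sg(n)\,u^{*h}(1)+O\big((\log n)^{-R}\big).
\end{equation}
\end{thm}

\subsection{Standard estimates}
We first collect the usual inputs to the unweighted Waring and Waring--Goldbach problems.

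\begin{lem}\label{std}
The following hold in both cases.
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=*]
 \item For some $M=M(k)$, we have $\|g_X\|_{2H_0}\ll X^{1/k-1/(2H_0)}(\log2X)^M$. In particular $\Lambda(X)\ll(\log2X)^M$, and the second condition of \eqref{hyp} holds.
 \item For each $D>0$ there is $C_D$ with the following property. If $X$ is large and $|g_X(\alpha)|>X^{1/k}(\log X)^{-D}$, then $|\alpha-a/q|\leq(\log X)^{C_D}/X$ for some fraction with $q\leq(\log X)^{C_D}$.
 \item For $(a,q)=1$, $X\geq2$ and $D>0$,
 \[ \sum_{x\leq X}\nu(x)e(ax/q)=\gamma(q,a)X+O_D\big(qX(\log X)^{-D}\big). \]
 \item For $Q\geq1$, we have $\sum_{q>Q}\sum_{a\leq q,\,(a,q)=1}|\gamma(q,a)|^h\ll Q^{-1/(3k)}$. Also $\Sg(n)\asymp1$ on $\mathscr S$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $P=X^{1/k}$ and $G(\alpha)=\sum_{m\leq P}e(\alpha m^k)$. For $k\geq2$, choose coprime $a,q$ with $q\leq2kP^{k-1}$ and $|q\alpha-a|\leq(2kP^{k-1})^{-1}$. If $q>P$, Weyl's inequality \cite[Lemma 2.4]{Va} gives $G(\alpha)\ll P^{1-2^{1-k}+\eps}$. If $q\leq P$, the major arc estimates \cite[Theorems 4.1, 4.2 and Lemma 2.8]{Va} give $G(\alpha)\ll P(q+X|q\alpha-a|)^{-1/k}+P^{1/2+\eps}$. So, for large $P$,
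\begin{equation}\label{weyl}
 |G(\alpha)|\leq P^{1-2^{-k}}\qquad\text{or}\qquad G(\alpha)\ll P(q+X|q\alpha-a|)^{-1/k}.
\end{equation}

(a) Even moments count solutions, so $\|g_X\|_{2H_0}\leq\|G\|_{2H_0}$. For $k\leq4$, use Hua's inequality $\int_0^1|G|^{2^k}\ll P^{2^k-k}(\log2P)^{O(1)}$ \cite[Theorem 4]{Hua}. For $k\geq5$, Wooley \cite[Corollary 14.7]{W19} gives
\[ \int_0^1|G|^s\ll P^{s-k+\eps}\qquad\text{for }s\geq k(k-1)+\min_{0\leq j<k}\frac{2k+j(j-1)}{j+1}. \]
The choice $j+1=\lfloor\sqrt{2k+2}\rfloor$ shows that $s=2H_0-1$ is allowed. Since $H_0>k$, \eqref{weyl} yields
\[ \int_0^1|G|^{2H_0}\ll P^{1-2^{-k}}\int_0^1|G|^{2H_0-1}+P^{2H_0-k}\sum_{q\geq1}q^{1-2H_0/k}\ll P^{2H_0-k}. \]

(b) For $\N^k$ this follows from \eqref{weyl}. For $\P^k$, the estimates of Vinogradov ($k=1$, see \cite[Theorem 3.1]{Va}) and Harman ($k\geq2$, \cite{Har}, in the form \cite[Lemma 3.3]{KT}) imply
\[ g_X(\alpha)\ll P(\log P)^{O(1)}\big(q^{-1}+P^{-2/5}+q/X\big)^{4^{-k}} \]
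whenever $(a,q)=1$, $q\leq X$ and $|q\alpha-a|<1/q$. Dirichlet's theorem supplies such a fraction with $q\leq X/(\log X)^{C_D}$ and $|q\alpha-a|<(\log X)^{C_D}/X$. If $C_D$ is large, the assumption on $g_X(\alpha)$ forces $q\leq(\log X)^{C_D}$.

(c) Split $x^{1/k}$ into classes $r$ modulo $q$. For powers, each class has weight $\sum_{m\leq P,\,m\equiv r}km^{k-1}=X/q+O(X/P)$. For primes, the Siegel--Walfisz theorem \cite[Corollary 5.29]{IK} gives $\sum_{p\leq P,\,p\equiv r}\log p=P/\varphi(q)+O_D(P(\log2P)^{-D})$ whenever $(r,q)=1$. By partial summation each reduced class has weight $X/\varphi(q)+O_D(X(\log X)^{-D})$. The primes dividing $q$ contribute $O(qX/P)$.

(d) For powers, $\gamma(q,a)\ll q^{-1/k}$ \cite[Theorem 4.2]{Va} and $h\geq2k+1$. For primes with $k\geq2$, $\gamma(q,a)\ll q^{-1/2+\eps}$ \cite[Lemma 8.5]{Hua} and $h\geq5$. For $k=1$, $|\gamma(q,a)|\leq1/\varphi(q)$ and $h\geq3$. The tail bound follows in each case, and with it $\Sg(n)\ll1$. Finally, it is classical that $\Sg(n)\gg1$ on $\mathscr S$ when $h>\min\{2^k,4k\}$, as is the case here. See \cite[Theorem 4.6]{Va} for powers, and \cite[Chapter 8]{Hua} and \cite{KT} for primes.
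\end{proof}

\subsection{Setup for Theorem \ref{asym}}
Let $n$ be large, and put $L:=\log n$, $\xi:=L^{-C_1}$ and $Q:=L^{C_2}$. We choose $C_1$ first and $C_2$ afterwards.

We begin by discarding the solutions with some $x_i\leq\xi n$. Sort them into $O(L^h)$ dyadic boxes as in Section \ref{s2}. By symmetry assume $X_1\leq\dots\leq X_h$, so that $X_1\leq2\xi n$ and $X_h\asymp n$. In such a box,
\[ n^{-1}\nu(x_i)\,u(x_i/n)\ll LX_i^{-1/k}(X_i/n)^\tau. \]
Apply Lemma \ref{box} with $\theta_h=1/(2H_0)$ and $\theta_i=\omega_0$ for $i<h$. By \eqref{om0}, these exponents are at most $1/(2H_0)$ and have sum $1$. By Lemma \ref{std}(a), the contribution of the box to \eqref{uasym} is
\[ \ll L^{h(M+1)}\prod_{i<h}(X_i/n)^{\tau-\omega_0}\ll L^{h(M+1)}\xi^{\tau-\omega_0}. \]

The same truncation can be made in the integral $u^{*h}(1)$ over $t_1+\dots+t_h=1$. Some coordinate $t_j$ is at least $1/h$, so that $u(t_j)\ll1$. Integrating over the other coordinates shows that $v:=u\one_{(\xi,1]}$ satisfies $u^{*h}(1)-v^{*h}(1)\ll\xi^\tau$.

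Fix $C_1$ so large that both truncations cost $O(L^{-R})$. By orthogonality, it remains to prove that
\begin{equation}\label{goal}
 n\int_0^1T(\alpha)^he(-n\alpha)\dd\alpha=\Sg(n)\,v^{*h}(1)+O(L^{-R}),
\end{equation}
where $T(\alpha):=n^{-1}\sum_x\nu(x)v(x/n)e(\alpha x)$. By \eqref{ucond}, the supremum and the total variation of $v$ are $O(1/\xi)$. Let $\mathfrak M\subseteq\R/\Z$ be the union of the disjoint arcs $|\alpha-a/q|\leq Q/n$ with $1\leq a\leq q\leq Q$ and $(a,q)=1$, and let $\mathfrak m$ be its complement.

\subsection{Minor arcs}
The sum $T$ arises from $g_n$ by inserting a nonnegative weight, supported on $(\xi n,n]$, whose supremum and total variation are $O(n^{-1/k}L^{C_1+1})$. Even moments are increasing in nonnegative coefficients, so Lemma \ref{std}(a) gives
\[ n\int_0^1|T|^{2H_0}\ll L^{2H_0(C_1+M+1)}. \]
If $C_2\geq C_D+C_1$, Lemma \ref{std}(b) shows that $g_X(\alpha)\ll n^{1/k}L^{-D}$ for $\alpha\in\mathfrak m$ and $\xi n\leq X\leq n$. By partial summation, $T(\alpha)\ll L^{C_1+1-D}$ on $\mathfrak m$. Since $h>2H_0$, a large enough $D$ gives $n\int_{\mathfrak m}|T|^h\ll L^{-R}$.

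\subsection{Major arcs}
Put $V(\theta):=\int_\R v(t)e(\theta t)\dd t$. The trivial bound and integration by parts give $V(\theta)\ll\min\{1,(\xi|\theta|)^{-1}\}$. For $|\theta|\leq Q$, the function $v(t)e(\theta t)$ has total variation $O(Q/\xi)$, a fixed power of $L$. As Lemma \ref{std}(c) saves an arbitrary power of $L$, partial summation yields
\[ T(a/q+\theta/n)=\gamma(q,a)V(\theta)+O(Q^{-4}) \]
on every major arc. The measure of $\mathfrak M$ is at most $2Q^3/n$, so
\[ n\int_{\mathfrak M}T(\alpha)^he(-n\alpha)\dd\alpha
 =\sum_{q\leq Q}\sum_{\substack{a=1\\(a,q)=1}}^q\gamma(q,a)^he(-an/q)\int_{-Q}^QV(\theta)^he(-\theta)\dd\theta+O(Q^{-1}). \]
By Lemma \ref{std}(d) and the bound on $V$, completing the sum and the integral costs $O(\xi^{-2}Q^{-1/(3k)})$. This is $O(L^{-R})$ for large $C_2$. The completed sum is $\Sg(n)$. The completed integral is $v^{*h}(1)$ by Fourier inversion, because $v^{*h}$ is continuous and $V^h$ is integrable. This proves \eqref{goal}, and with it Theorem \ref{asym}.\qed

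\subsection{Proof of Theorem \ref{wgw}}
Apply Theorem \ref{asym} to $B=\P^k$ with $u(t)=t^{\omega-1}$ and $\tau=\min\{\omega,1\}$. Dirichlet's integral gives $u^{*h}(1)=\Gamma(\omega)^h/\Gamma(h\omega)$, and multiplying by $n^{h\omega-1}$ finishes the proof.\qed

\subsection{Proof of Theorems \ref{war} and \ref{wg}}
For the assertions with $\asymp$, first multiply $F$ by a small constant. We may then assume in all cases that $F$ obeys the displayed upper bound of the theorem in question. The function $f(x)=(xF(x))^{1/h}$ has some index $\omega\in[1/h,1/k]$. Fix $\tau\in(\omega_0,1/h)$.

By the smooth variation theorem \cite[Theorem 1.8.2]{BGT}, $f$ is asymptotic to a function $f_1$ that is smooth for large $x$ and has $xf_1'(x)/f_1(x)\to\omega$. To the left of a large point, continue $f_1$ as a multiple of a power of $x$, matching value and derivative. The two theorems are unaffected when $F$ is replaced by an asymptotically equal function, so we may assume that $f$ is continuously differentiable and
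\[ \tau\leq xf'(x)/f(x)\leq2\qquad(x>0). \]

The functions $u_n(t):=f(nt)/(tf(n))$ on $(0,1]$ then satisfy \eqref{ucond} with $U=2$, and they tend pointwise to $t^{\omega-1}$. By dominated convergence $u_n^{*h}(1)\to\lambda^h$, where $\lambda:=\Gamma(\omega)/\Gamma(h\omega)^{1/h}$. Theorem \ref{asym} with $u=u_n$, together with Lemma \ref{std}(d), gives
\[ \sum_{x_1+\dots+x_h=n}\ \prod_{i=1}^h\frac{\nu(x_i)f(x_i)}{\lambda x_i}\sim\Sg(n)F(n)\qquad(n\in\mathscr S). \]
This is \eqref{mainest}, with $\vartheta(x)=\lambda/k$ for $\N^k$ and $\vartheta(x)=\lambda/\log x$ $(x\geq2)$ for $\P^k$. With these choices \eqref{hyp} holds, by Lemma \ref{std}(a) and, for primes, Chebyshev's estimates.

It remains to check that $F(x)\leq(1+o(1))x^{h/k-1}\vartheta(x)^h$. If $\omega<1/k$, this is automatic. If $\omega=1/k$, then $\lambda^h=\Gamma(1/k)^h/\Gamma(h/k)$, and it is exactly the upper bound assumed on $F$. Theorem \ref{gen} now provides the required sets.\qed

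%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
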